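\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rev}{rev}
\let\phi=\varphi
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Componentwise linearity by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the characteristic-free
criteria of Nagel and R\"omer for componentwise linearity. It reduces
them to a comparison of four numbers in each degree.
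\end{abstract}

\maketitle

\section{Introduction}

Herzog and Hibi \cite{HH} call a graded ideal $I$ of a polynomial ring
$S$ componentwise linear if, for every $d$, its forms of degree $d$
generate an ideal with a linear resolution. Stable monomial ideals are
the model examples. In characteristic zero, Aramova, Herzog and Hibi
\cite{AHH} showed that this property holds precisely when passing to
the reverse lexicographic generic initial ideal leaves the graded Betti
numbers unchanged. Nagel and R\"omer \cite[Theorem 2.5]{NR} extended
this to all fields: $I$ is componentwise linear if and only if this
generic initial ideal is stable and has as many minimal generators as
$I$, and then all graded Betti numbers agree. They also showed that the
condition remains sufficient for an arbitrary initial ideal
\cite[Theorem 2.3]{NR}. In this note we derive both results from first
principles.

The proof in \cite{NR} uses Buchberger's criterion, the
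Eliahou--Kervaire resolution \cite{EK}, the semicontinuity of Betti
numbers, and, for necessity, results of \cite{AHH} and \cite{CHH}.
Hashemi, Schweinfurter and Seiler \cite[Section 5]{HSS} gave a shorter
deduction. It rests on the resolution induced by a Pommaret basis and
on Seiler's theorems that relate its minimality to componentwise
linearity \cite[Theorems 6.1, 8.2 and 9.12]{Se}. Caviglia and Varbaro
\cite[Section 5]{CV} generalized the sufficiency by means of a
crystallization theorem. Harima and Watanabe \cite{HW1, HW2} identified
the componentwise linear ideals with the completely $\mm$-full ones,
but they invoke the criterion of \cite{NR} to do so. The argument below
needs none of these results. Besides basic facts on graded resolutions
and initial ideals, it uses only the Koszul complex, prime avoidance,
and the existence of the generic initial ideal.

The idea is the following. Let $J$ be an initial ideal of $I$, and let
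$c_d(I)$ be the sum of the dimensions of the restrictions of $I_d$ to
the members of the coordinate flag. There are two chains of
inequalities with the same ends:
\[
\begin{array}{ccccc}
c_d(J) & \le & c_d(I)        & \le & \dim S_1I_d,\\[3pt]
c_d(J) & \le & \dim S_1J_d   & \le & \dim S_1I_d.
\end{array}
\]
The lower chain consists of equalities for all $d$ exactly when $J$ is
stable and has as many minimal generators as $I$. In the upper chain,
the first inequality is an equality for the reverse lexicographic
order. The second is an equality, in general coordinates, exactly when
$I_d$ generates an ideal with a linear resolution. Since one chain
collapses if and only if the other does, the criteria follow.

In Section \ref{sec:sections} we study the inequality
$c_d(I)\le\dim S_1I_d$ by induction on the number of variables (see
Proposition \ref{prop:cartan}). It is the inequality of Cartan's test
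for involution, whose homological meaning goes back to Serre's letter
appended to \cite{GS}. The inductive step follows the method of Bayer
and Stillman \cite{BS}, and the Betti numbers come from a formula of
Watanabe \cite{Wa}. We include proofs, all based on one split exact
sequence.

In Section \ref{sec:criteria} we establish the other three
inequalities and obtain the criteria as Theorems \ref{thm:in} and
\ref{thm:gin}. A related count, with total numbers of generators,
appears in \cite[Section 5]{HW2}. Our contribution is to carry out the
count one degree at a time, where it detects linear resolutions
directly and applies to every monomial order.

\section{Hyperplane sections}
\label{sec:sections}

Let $S=K[x_1,\dots,x_n]$ be a standard graded polynomial ring over any
field $K$, and let $\mm=(x_1,\dots,x_n)$. All dimensions are taken over
$K$. Ideals are graded and contained in $\mm$, since the criteria are
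trivial for the unit ideal. We write $I_{\langle d\rangle}$ for the
ideal generated by $I_d$, and $\beta^S_{i,j}(I)$ and $\beta^S_i(I)$ for
the graded and total Betti numbers. We say that $I$ has a
\emph{$d$-linear resolution} if $\beta^S_{i,i+j}(I)=0$ for all $i$ and
all $j\ne d$; the zero ideal is allowed. Thus $I$ is
\emph{componentwise linear} if each $I_{\langle d\rangle}$ has a
$d$-linear resolution.

For $n\ge1$ put $x=x_n$ and $\ol S=S/xS=K[x_1,\dots,x_{n-1}]$, and let
$\ol I$ be the image of $I$ in $\ol S$. There is an exact sequence of
graded $\ol S$-modules
\begin{equation}\label{eq:seq}
0\to N(I)\to I/xI\to \ol I\to 0,
\qquad\text{where } N(I)=(I\cap xS)/xI.
\end{equation}
We begin with Watanabe's formula \cite[Corollary 8]{Wa}.

\begin{lem}\label{lem:split}
If $\mm I\cap xS=xI$, then, for all $i$ and $d$,
\[
\beta^S_{i,i+d}(I)=\beta^{\ol S}_{i,i+d}(\ol I)
+\binom{n-1}{i}\dim N(I)_d .
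\]
\end{lem}

\begin{proof}
The hypothesis says that the composite $N(I)\to I/xI\to I/\mm I$ is
injective. Hence $\mm N(I)=0$, and any graded $K$-linear left inverse
of this composite is $\ol S$-linear. So \eqref{eq:seq} splits, and
$I/xI\cong\ol I\oplus N(I)$. As $x$ is a nonzerodivisor on $S$ and on
$I$, the Betti numbers of $I$ over $S$ are those of $I/xI$ over
$\ol S$. Finally, $N(I)$ is a direct sum of shifted copies of $K$, each
resolved by the Koszul complex on $x_1,\dots,x_{n-1}$.
\end{proof}

The splitting lets us move linear resolutions between $S$ and $\ol S$
in both directions.

\begin{lem}\label{lem:step}
Let $L\subset S$ be an ideal generated by forms of degree $d$.
\begin{enumerate}
\item If $\ol L$ has a $d$-linear resolution and
$S_1L_d\cap xS=xL_d$, then $L$ has a $d$-linear resolution.
\item If $L$ has a $d$-linear resolution and $K$ is infinite, then both
hypotheses of \textup{(i)} hold after a linear change of coordinates.
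\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $N=N(L)$. From \eqref{eq:seq} we get an exact sequence
\[
\Tor_1^{\ol S}(\ol L,K)\to N/\mm N\to L/\mm L,
\]
so $N$ is generated in degrees $d$ and $d+1$. But
$N_{d+1}=(S_1L_d\cap xS)/xL_d=0$. Thus $N$ is concentrated in degree
$d$. Since $\mm L=L_{\ge d+1}$, this gives $\mm L\cap xS=xL$, and
Lemma \ref{lem:split} shows that $L$ has a $d$-linear resolution.

(ii) The Koszul complex gives
\[
\Soc(S/L)(-n)\cong\Tor_n^S(S/L,K)\cong\Tor_{n-1}^S(L,K).
\]
Hence the socle of $S/L$ is concentrated in degree $d-1$, and $\mm$ is
not associated to $(S/L)_{\ge d}$. By prime avoidance, some nonzero
linear form is a nonzerodivisor on this module. Change coordinates so
that it is $x$. If $f\neq0$ is a form with $xf\in\mm L$, then
$\deg f\ge d$, and so $f\in L$. Therefore $\mm L\cap xS=xL$. In degree
$d+1$ this reads $S_1L_d\cap xS=xL_d$, and Lemma \ref{lem:split} shows
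that $\ol L$ has a $d$-linear resolution.
\end{proof}

We now iterate. For $0\le k\le n$, let $h_k(I,d)$ be the dimension of
the image of $I_d$ under the substitution $x_{k+1}=\dots=x_n=0$. Define
\[
c_d(I)=\sum_{k=1}^n h_k(I,d)
\qquad\text{and}\qquad
\delta_d(I)=\dim S_1I_d-c_d(I).
\]
Setting $x=0$ maps $S_1I_d$ onto $\ol S_1\ol I_d$ with kernel
$S_1I_d\cap xS$, and this kernel contains $xI_d$. Since
$c_d(I)=c_d(\ol I)+\dim I_d$, we obtain
\begin{equation}\label{eq:delta}
\delta_d(I)=\delta_d(\ol I)+\dim\,(S_1I_d\cap xS)/xI_d .
\end{equation}

\begin{prop}\label{prop:cartan}
Let $I\subset S$ be a graded ideal.
\begin{enumerate}
\item We have $\delta_d(I)\ge0$. If $\delta_d(I)=0$, then
$I_{\langle d\rangle}$ has a $d$-linear resolution.
\item If $I_{\langle d\rangle}$ has a $d$-linear resolution and $K$ is
infinite, then the $\phi\in\GL(n;K)$ with $\delta_d(\phi(I))=0$ form a
nonempty Zariski open set.
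\item If $\delta_d(I)=0$ for all $d$, then, for all $i$ and $d$,
\[
\beta^S_{i,i+d}(I)=\sum_{k=1}^n\binom{k-1}{i}
\bigl(h_k(I,d)-h_k(I,d-1)-h_{k-1}(I,d)\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $I=0$ and there is nothing to
show. Note that the image of $I_{\langle d\rangle}$ in $\ol S$ is
$\ol I_{\langle d\rangle}$.

(i) By induction, both summands in \eqref{eq:delta} are nonnegative.
If both vanish, then Lemma \ref{lem:step}(i) applies to
$I_{\langle d\rangle}$, again by induction.

(ii) By Lemma \ref{lem:step}(ii), after a change of coordinates the
second summand in \eqref{eq:delta} vanishes and
$\ol I_{\langle d\rangle}$ has a $d$-linear resolution. By induction, a
further change of $x_1,\dots,x_{n-1}$ makes the first summand vanish.
It fixes $x$, so it does not affect the second. Thus our set is
nonempty. By (i), it is defined by the inequality
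$c_d(\phi(I))\ge\dim S_1I_d$. This is an open condition, because each
$h_k(\phi(I),d)$ is the rank of a matrix whose entries are polynomials
in the entries of $\phi$.

(iii) Both summands in \eqref{eq:delta} vanish for all $d$. Hence the
formula holds for $\ol I$ by induction, and $\mm I\cap xS=xI$. Now
apply Lemma \ref{lem:split}, noting that \eqref{eq:seq} gives
$\dim N(I)_d=h_n(I,d)-h_n(I,d-1)-h_{n-1}(I,d)$.
\end{proof}

\section{Criteria}
\label{sec:criteria}

For a monomial $u\ne1$, let $\max(u)$ be the largest $k$ such that
$x_k$ divides $u$. A monomial ideal $J$ is \emph{stable} if
$x_ju/x_{\max(u)}\in J$ for all monomials $u\in J$ and all
$j<\max(u)$. We write $<_{\rev}$ for the degree reverse lexicographic
order with $x_1>\dots>x_n$.

The next lemma supplies the remaining three inequalities of the
introduction. Its parts are well known; for (i) compare \cite{BS}, and
for (iii) compare \cite{EK} and \cite[Lemma 2.13]{Ma}.

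\begin{lem}\label{lem:initial}
Let $<$ be any monomial order on $S$, and let $J=\ini_<(I)$.
\begin{enumerate}
\item We have $h_k(J,d)\le h_k(I,d)$ for all $k$ and $d$. Equality
holds if $<$ is $<_{\rev}$.
\item We have $\dim S_1J_d\le\dim S_1I_d$. Equality holds for all $d$
if and only if $\beta^S_0(I)=\beta^S_0(J)$.
\item The ideal $J$ is stable if and only if $\delta_d(J)=0$ for all
$d$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a basis of $I_d$ with distinct leading monomials, and set
$x_{k+1}=\dots=x_n=0$. The $h_k(J,d)$ basis elements with leading
monomial in $K[x_1,\dots,x_k]$ keep their leading monomials, so they
stay linearly independent. For $<_{\rev}$, all other basis elements
become zero.

(ii) The inequality holds because each monomial of $S_1J_d$ is the
leading monomial of an element of $S_1I_d$. Moreover,
$\beta^S_{0,d+1}(I)=\dim I_{d+1}-\dim S_1I_d$, and likewise for $J$.
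As $I$ and $J$ have the same Hilbert function,
\[
\beta^S_0(J)-\beta^S_0(I)=\sum_d\,(\dim S_1I_d-\dim S_1J_d).
\]

(iii) The number $c_d(J)$ counts the pairs $(u,k)$, where $u\in J_d$
is a monomial and $\max(u)\le k\le n$. The corresponding products
$x_ku$ are distinct, since $k=\max(x_ku)$. They are exactly the
monomials $w$ of degree $d+1$ with $w/x_{\max(w)}\in J$, and they lie
in $S_1J_d$. Hence $\delta_d(J)=0$ if and only if each product $x_ju$
with $j<\max(u)$ is also among them, that is, if and only if
$x_ju/x_{\max(u)}\in J$ for all such $u$ and $j$.
\end{proof}

The first criterion is \cite[Theorem 2.3]{NR}. The proof also yields
the equality of the graded Betti numbers.

\begin{thm}\label{thm:in}
Let $I\subset S$ be a graded ideal, and let $J=\ini_<(I)$ for some
monomial order $<$. If $J$ is stable and $\beta^S_0(I)=\beta^S_0(J)$,
then $I$ is componentwise linear and
$\beta^S_{i,j}(I)=\beta^S_{i,j}(J)$ for all $i,j$.
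\end{thm}

\begin{proof}
By Lemma \ref{lem:initial} and Proposition \ref{prop:cartan}(i), we
have for every $d$
\[
c_d(J)\le c_d(I)\le\dim S_1I_d=\dim S_1J_d=c_d(J).
\]
So $\delta_d(I)=\delta_d(J)=0$, and Lemma \ref{lem:initial}(i) forces
$h_k(I,d)=h_k(J,d)$ for all $k$. The claims follow from parts (i) and
(iii) of Proposition \ref{prop:cartan}.
\end{proof}

If $K$ is infinite, there is a nonempty Zariski open set
$U\subset\GL(n;K)$ such that $\ini_{<_{\rev}}(\phi(I))$ is the same
ideal for all $\phi\in U$ (see \cite[Theorem 15.18]{Ei}). This ideal is
the generic initial ideal $\gin_{<_{\rev}}(I)$. If $K$ is finite, it is
formed after passing to an infinite extension field. We can now prove
the main result, \cite[Theorem 2.5]{NR}.

\begin{thm}\label{thm:gin}
Let $I\subset S$ be a graded ideal, and let $J=\gin_{<_{\rev}}(I)$.
The following conditions are equivalent:
\begin{enumerate}
\item $J$ is stable and $\beta^S_{i,j}(I)=\beta^S_{i,j}(J)$ for all
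$i,j$;
\item $J$ is stable and $\beta^S_i(I)=\beta^S_i(J)$ for all $i$;
\item $J$ is stable and $\beta^S_0(I)=\beta^S_0(J)$;
\item $I$ is componentwise linear.
\end{enumerate}
\end{thm}

\begin{proof}
Field extensions and linear changes of coordinates preserve the Betti
numbers of $I$ and of each $I_{\langle d\rangle}$. So we may assume
that $K$ is infinite and that $J=\ini_{<_{\rev}}(I)$. Clearly (i)
implies (ii), and (ii) implies (iii). By Theorem \ref{thm:in}, (iii)
implies both (i) and (iv).

Assume (iv), and fix $d$. Two nonempty Zariski open subsets of
$\GL(n;K)$ meet, so Proposition \ref{prop:cartan}(ii) gives some
$\phi\in U$ with $\delta_d(\phi(I))=0$. Using Lemma
\ref{lem:initial}(i) for $\phi(I)$, Proposition \ref{prop:cartan}(i)
for $J$, and Lemma \ref{lem:initial}(ii) for $I$, we get
\[
\dim S_1I_d=c_d(\phi(I))=c_d(J)\le\dim S_1J_d\le\dim S_1I_d.
\]
Thus $\delta_d(J)=0$ and $\dim S_1J_d=\dim S_1I_d$. These equalities
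do not involve $\phi$, and they hold for every $d$. By Lemma
\ref{lem:initial}, $J$ is stable and $\beta^S_0(I)=\beta^S_0(J)$. This
is (iii).
\end{proof}

\begin{rem}
\
\begin{enumerate}
\item For a stable ideal $J$, the proof of Lemma
\ref{lem:initial}(iii) shows that
\[
h_k(J,d)-h_k(J,d-1)-h_{k-1}(J,d)
\]
counts the minimal monomial generators $u$ of degree $d$ with
$\max(u)=k$. So Proposition \ref{prop:cartan}(iii) recovers the Betti
number formula of \cite{EK}.
\item Stability cannot be dropped from Theorem \ref{thm:gin}. If
$\chara K=p>0$, the ideal $I=(x_1^p,x_2^p)\subset K[x_1,x_2]$ is fixed
by every change of coordinates, so it equals its generic initial ideal.
However, $\delta_p(I)=4-3=1$ in all coordinates, and $I$ is not
componentwise linear.
\end{enumerate}
\end{rem}

\end{document}
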